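\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcounter{oq}
\newcommand{\que}{\refstepcounter{oq}\par\smallskip{\bf \theoq.}~}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\net}{\mathit{net}}

\begin{document}

\title{Anonymous networks, proof labeling schemes,\\ and modular counting:\\
Tight bounds for certifying parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In local certification, every vertex of a connected graph receives a short
certificate and inspects the certificates around it. There must be certificates
satisfying all vertices exactly when the graph has a given property.
We consider the property that the number of vertices $n$ is even.
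Certificates of $O(\log n)$ bits are enough, and Bousquet, Feuilloley,
Valenzuela, and Zeitoun [2026] prove that $\Omega(\log\log^* n)$ bits are
necessary in anonymous networks with verification radius~1.
We close this gap by showing that the optimal size is $\Theta(\log\log n)$.
The same answer holds for divisibility by any fixed $q\ge2$, and for proof
labeling schemes, where each vertex also knows its own unique identifier.

We then consider two stronger models. If a vertex also sees the identifiers of
its neighbors, constant size is still impossible: $\Omega(\log\log\log n)$ bits
are needed for identifiers from a quadratic range, and the optimum is
$\Theta(\log\log n)$ for an exponential range. On the other hand, $O(1)$ bits
suffice even in anonymous networks once the verification radius is a large
enough absolute constant.
\end{abstract}

\section{Introduction}

Suppose that the processors of a network want to check a global property of the
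underlying connected graph $G$, while each of them can see only its immediate
surroundings. In \emph{local certification} \cite{KKP,GS} they are helped by an
untrusted prover, who gives every vertex a binary string called its
\emph{certificate}. Each vertex reads its own certificate and those of its
neighbors, and then accepts or rejects. If $G$ has the property, some choice of
certificates must make all vertices accept. If not, every choice must be rejected
somewhere. The least certificate length for which this can be arranged measures
how far the property is from being local.

One of the simplest global properties is that the number of vertices $n$ is even.
On cycles it is the same as bipartiteness, and one bit is enough. On general
graphs the standard solution is to describe a spanning tree and count the
vertices along it \cite{KKP,GS}, which takes $O(\log n)$ bits. A count modulo~2
occupies a single bit, so almost all of this length is spent on telling each
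vertex which of its neighbors are its children. Is this expense necessary?

Bousquet, Feuilloley, Valenzuela, and Zeitoun \cite{BFVZ} study this problem and
point out that the usual lower bound techniques fail for it. They show that in
\emph{anonymous} networks, where vertices have no identifiers, parity needs
certificates of $\Omega(\log\log^*n)$ bits. To our knowledge, nothing more was
known about the position of the optimum between $\log\log^*n$ and $\log n$.

We improve both bounds and prove that the optimum is $\Theta(\log\log n)$.
This holds for divisibility of $n$ by any fixed $q\ge2$. Our scheme does without
a spanning tree. A vertex splits its count into equal fractions among a small group of
neighbors that it cannot tell apart, and a decomposition of the graph
into paths ensures that the fractions are reassembled before they are split again.

\smallskip

\noindent
{\bf Relation to color refinement.}
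If certificates are regarded as colors, then an anonymous vertex sees
exactly its color after one round of color refinement. Our lower bound exhibits an
$n$-vertex graph with the following property: any coloring of it with $o(\log n)$ colors
can be turned into a colored graph whose order has the other parity, without
creating a new refined color. The argument survives if every vertex also knows
its own unique identifier, even from the range $\{1,\dots,2n\}$. Hence
$\Theta(\log\log n)$ is also the optimum for the \emph{proof labeling schemes}
of Korman, Kutten, and Peleg~\cite{KKP}.

\smallskip

\noindent
{\bf Stronger verifiers.}
As noted in \cite{BFVZ}, the lower bound given there depends both on
anonymity and on the verification radius being~1. These two
assumptions turn out to play different roles. If a vertex sees the identifiers
of its neighbors, as in the \emph{locally checkable proofs} of G\"o\"os and
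Suomela \cite{GS}, we still obtain an unbounded lower bound at radius~1. It is
$\Omega(\log\log\log n)$ when the identifiers range up to $n^{1+\varepsilon}$;
we do not know if this is tight. In contrast, anonymous vertices
that see up to distance 26 can verify parity with certificates of constant size.

\smallskip

\noindent
{\bf Related work.}
G\"o\"os and Suomela \cite{GS} show that certifying an \emph{odd} number of
vertices takes $\Theta(\log n)$ bits already on cycles with identifiers.
Without identifiers it is impossible, by Angluin's covering argument \cite{Angluin}
applied to a double cover. This is why we consider only the residue~0.

The idea of changing the parity by identifying a vertex of one accepted graph
with a vertex of another, the two vertices being found by a Ramsey-type argument,
is due to \cite{BFVZ}, where it is applied to the incidence graph of a power set.
We use this idea in Section~\ref{s:ids}. Both of our lower bounds work with the
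much smaller incidence graph of a system of intervals. As we recall, \cite{BFVZ}
also gives constant-size schemes for radius~2 in the presence of identifiers and
for sparse classes of graphs, based on encoding a parent of each vertex by
conflict-free colorings; we do not use those results.

Lemma~\ref{lem:rank} is a version of the multi-scale sampling used for
conflict-free colorings by Pach and Tardos \cite{PT}. Heavy paths are due to
Sleator and Tarjan \cite{ST}. For $q=2$, Lemma~\ref{lem:cycle} is the classical
fact that the complete graph on $2^k+1$ vertices is not a union of $k$ bipartite graphs.

\smallskip

\noindent
{\bf Organization of the paper.}
Section~\ref{s:upper} contains the definitions, the decomposition into paths
(Lemma~\ref{lem:paths}), and the upper bound (Theorem~\ref{thm:upper}).
The matching lower bound is Theorem~\ref{thm:lower} in Section~\ref{s:lower}.
Visible identifiers are treated in Section~\ref{s:ids} (Theorem~\ref{thm:ids}),
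and larger radius in Section~\ref{s:radius} (Theorem~\ref{thm:radius}).
Section~\ref{s:open} lists the remaining questions.

\section{Certification by payments}\label{s:upper}

\subsection{Basic definitions and facts}

Networks are finite, simple, undirected, and \textbf{connected} graphs.
The neighborhood of a vertex $v$ is denoted by $N(v)$.
Logarithms are binary unless a base is shown. An integer $q\ge2$ is fixed throughout.

A \emph{certification} of $G$ assigns a binary string to every vertex.
A \emph{verifier} is an arbitrary function that maps the \emph{view} of a vertex
to ``accept'' or ``reject''. It is not given the number of vertices.
We distinguish three kinds of views of radius~1, each more informative than the preceding one.
\begin{description}
\item[Anonymous.] The view of $v$ consists of its certificate and the multiset
of the certificates of its neighbors.
\item[Private identifiers.] The vertices have distinct identifiers,
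and the view of $v$ also includes the identifier of $v$.
\item[Visible identifiers.] The view of $v$ consists of the pair (identifier,
certificate) of $v$ and the set of such pairs of its neighbors.
\end{description}
The identifiers \emph{have range $R$} if, in an $n$-vertex graph, they can be any
distinct elements of $\{1,\dots,R(n)\}$. Here $R$ is a nondecreasing function with $R(n)\ge n$.
Certificates may depend on the identifiers.

A certification is \emph{accepted} if all vertices accept. A verifier is a
\emph{scheme for divisibility by $q$} if a graph (with any admissible identifiers)
has an accepted certification exactly when its number of vertices is divisible by $q$.
For $n$ divisible by $q$, the \emph{size} $b(n)$ of the scheme is the least $b$
such that every $n$-vertex instance has an accepted certification with strings of
length at most $b$. Note that there are fewer than $2^{b+1}$ such strings.
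All asymptotic statements refer to $n$ divisible by~$q$.

Our anonymous scheme uses the following verifier. The certificate of $v$ consists
of a \emph{label} $\lambda(v)$ and a list of \emph{orders}. An order is a pair
$(\mu,x)$, where $\mu$ is a label and $x$ is a rational number. It means that $v$
pays the amount $x$ to \emph{each} of its neighbors with label $\mu$.
Let $\net(v)$ be the total amount that $v$ pays minus the total amount that it
receives. This number is determined by the anonymous view of $v$.
The vertex $v$ accepts if all certificates in its view are well-formed and
\begin{equation}\label{eq:balance}
\net(v)\equiv 1/q \pmod 1.
\end{equation}

\begin{lemma}\label{lem:sound}
If this verifier accepts a certification of an $n$-vertex graph, then $q$ divides~$n$.
\end{lemma}

\begin{proof}
Every payment is made by one vertex and received by another, so $\sum_v\net(v)=0$.
By \eqref{eq:balance}, $n/q$ is an integer.
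\end{proof}

\subsection{A decomposition into paths}

To make use of payments, we need labels that allow a vertex to address
a small and well-placed group of its neighbors. Let $n\ge2$ and
$$
s=\lceil\log n\rceil+2.
$$

\begin{lemma}\label{lem:rank}
Let $\mathcal S$ be a family of at most $n$ nonempty subsets of an $n$-element
set $V$. There is a function $\rho:V\to\{0,1,\dots,\lfloor3\log n\rfloor\}$ whose
maximum on each $S\in\mathcal S$ is attained at most $s$ times.
\end{lemma}

\begin{proof}
Set $V_0=V$. Given $V_i\ne\emptyset$, consider a uniformly random subset of $V_i$.
By Markov's inequality, it has more than $\frac34|V_i|$ elements with probability
at most $\frac23$. With probability at most $n2^{-s}\le\frac14$, it misses some
$S\in\mathcal S$ with $|S\cap V_i|>s$. Let $V_{i+1}$ be a subset for which neither
event occurs. Define $\rho(v)$ to be the largest $i$ with $v\in V_i$. Then
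$\rho(v)\le\log_{4/3}n\le3\log n$. If the maximum of $\rho$ on $S$ equals $i$,
then $V_{i+1}$ misses $S$, and hence $|S\cap V_i|\le s$.
\end{proof}

Given a labeling $\lambda$, we say that $v$ \emph{addresses} its neighbor $u$
if no other neighbor of $v$ has the label~$\lambda(u)$.

\begin{lemma}\label{lem:paths}
Every connected graph $G$ with $n\ge2$ vertices has a labeling $\lambda$ with
$O(\log^5n)$ different labels and vertex-disjoint paths $P_1,\dots,P_g$ covering
$V(G)$ such that the following hold.
\begin{description}
\item[(A)] For each edge of each $P_i$, one of its ends addresses the other.
\item[(B)] For each $i\ge2$ there are a vertex $r_i\in P_i$, a label $\mu_i$,
and an index $j(i)<i$ such that the neighbors of $r_i$ with label $\mu_i$ all lie in
$P_{j(i)}$, and their number $d_i$ satisfies $1\le d_i\le s$.
\end{description}
\end{lemma}

The paths need not be induced, and a path may consist of a single vertex.

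\begin{proof}
We build the label in three steps.

\smallskip

\emph{A sparse spanning subgraph.}
Fix a vertex $o$, and let $D(v)$ be the distance from $o$ to $v$.
Apply Lemma~\ref{lem:rank} to the sets $\{u\in N(v):D(u)=D(v)-1\}$, $v\ne o$,
obtaining a function $\rho$. Let $\tau(v)$ be the maximum of $\rho$ on the set
corresponding to $v$, and let $\Up(v)$ consist of the elements of this set
where the maximum is attained. Thus $1\le|\Up(v)|\le s$. Put $\tau(o)=0$ and $\Up(o)=\emptyset$.
The edges $vu$ with $u\in\Up(v)$ form a connected spanning subgraph $H$ of $G$.
For every edge $vw$ of $G$,
\begin{equation}\label{eq:up}
w\in\Up(v)\iff D(w)\equiv D(v)-1\ (\mathrm{mod}\ 3)\ \text{ and }\ \rho(w)=\tau(v).
\end{equation}

\smallskip

\emph{The paths.}
Let $T$ be a depth-first search tree of $H$ rooted at $o$. Every edge of $H$ joins
a vertex to one of its ancestors in $T$. For each non-leaf vertex, choose one child
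with a largest subtree and call the edge to this child \emph{heavy}. The other
edges of $T$ are \emph{light}. The heavy edges divide the vertex set into paths.
Let the \emph{level} $\ell(v)$ be the number of light edges between $o$ and $v$ in $T$.
Going down a light edge at least halves the size of the subtree, so $\ell(v)\le\log n$.
The level is constant on each path. Enumerate the paths as $P_1,\dots,P_g$ in order of
nondecreasing level; only $P_1$ has level~0.

For $i\ge2$, let $r_i$ be the vertex of $P_i$ nearest to the root, and let $P_{j(i)}$
contain its parent in $T$. Let $S_i$ be the set of the neighbors of $r_i$ in $H$ that have level
$\ell(r_i)-1$. This set contains the parent of $r_i$. It contains no descendant of $r_i$,
because descendants have level at least $\ell(r_i)$. So $S_i$ consists of
ancestors of $r_i$. Any two ancestors of the same level are connected in $T$ by heavy edges,
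and therefore
$$
\emptyset\ne S_i\subseteq P_{j(i)}.
$$
Apply Lemma~\ref{lem:rank} to the sets $S_i$, obtaining a function~$\sigma$.

\smallskip

\emph{Removing conflicts along the paths.}
Define an auxiliary graph $K$ on $V(G)$ as follows. Write each heavy edge as $vu$ with
$u\in\Up(v)$, join $u$ in $K$ to all other elements of $\Up(v)$, and charge these new edges to $u$.
A vertex is incident to at most two heavy edges, so it is charged at most $2(s-1)$ times.
Consequently, every subgraph of $K$ has average degree at most $4(s-1)$, and $K$ has a
proper coloring $\chi$ with $4s$ colors.

\smallskip

Now set
$$
\lambda(v)=\bigl(D(v)\bmod 3,\ \rho(v),\ \tau(v),\ \ell(v),\ \sigma(v),\ \chi(v)\bigr).
$$
There are $O(\log^5n)$ possible labels.

To prove (A), consider a heavy edge $vu$ with $u\in\Up(v)$, and let $w$ be a neighbor
of $v$ in $G$ with $\lambda(w)=\lambda(u)$. By \eqref{eq:up}, $w\in\Up(v)$.
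Since $\chi(w)=\chi(u)$, we have $w=u$.

To prove (B), choose $u\in S_i$ maximizing $\sigma$, and put $\mu_i=\lambda(u)$.
Let $w$ be a neighbor of $r_i$ in $G$ with label $\mu_i$. By \eqref{eq:up}, whether an edge of $G$
belongs to $H$ depends only on the labels of its ends. As $r_iu$ is in $H$, so is $r_iw$.
Moreover, $\ell(w)=\ell(u)$, and hence $w\in S_i\subseteq P_{j(i)}$.
Finally, $\sigma(w)=\sigma(u)$, which leaves at most $s$ possibilities for~$w$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{thm:upper}
There is an anonymous scheme of radius 1 for divisibility by $q$ whose size is
$O(\log q\cdot\log\log n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sound}, it remains to find a short accepted certification of a
given graph $G$ whose order $n$ is divisible by $q$. Take the labels and the paths from
Lemma~\ref{lem:paths}. Let $Q=q^{\lceil\log s\rceil}$. All amounts will be
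multiples of $1/(qQ)$, and we compute with them modulo~1.

We first arrange the payments between the paths. The map $i\mapsto j(i)$ defines a tree on
$\{1,\dots,g\}$ with root~1. Let $n_i$ be the total number of vertices in the paths indexed by $i$
and its descendants in this tree. Thus $n_1=n$ and
$$
n_i=|P_i|+\sum_{i':\,j(i')=i}n_{i'},
$$
where $|P_i|$ is the number of vertices of $P_i$.
Let $i\ge2$. Every prime factor of $\gcd(d_i,qQ)$ divides $q$, and its exponent is at most
$\log d_i\le\log s$. Hence $\gcd(d_i,qQ)$ divides $Q$, and the congruence
$d_iz_i\equiv n_iQ\pmod{qQ}$ has an integer solution $z_i$. Give $r_i$ the order
$(\mu_i,z_i/(qQ))$. By (B), this transfers a total of $n_i/q$ from $P_i$ to $P_{j(i)}$.

Write $\net_0(v)$ for the net payment of $v$ under these orders. For every $i$,
\begin{equation}\label{eq:path}
\sum_{v\in P_i}\net_0(v)\equiv\frac{n_i}q-\sum_{i':\,j(i')=i}\frac{n_{i'}}q=\frac{|P_i|}q\pmod1.
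\end{equation}
For $i=1$ we use here that $n_1/q$ is an integer.

Next we settle the accounts within a path $P_i=v_1v_2\dots v_e$. For $0\le a\le e$ let
$$
y_a=\sum_{c=1}^a\Bigl(\frac1q-\net_0(v_c)\Bigr).
$$
Then $y_0=0$, and $y_e\equiv0$ by \eqref{eq:path}. For $1\le a<e$ we transfer $y_a$ from $v_a$
to $v_{a+1}$. If $v_a$ addresses $v_{a+1}$, we do so by giving $v_a$ the order $(\lambda(v_{a+1}),y_a)$.
Otherwise $v_{a+1}$ addresses $v_a$ by (A), and we give it the order $(\lambda(v_a),-y_a)$.
In either case no third vertex is affected. As a result,
$$
\net(v_a)\equiv\net_0(v_a)+y_a-y_{a-1}=1/q\pmod 1,
$$
and all vertices accept.

A certificate consists of a label and at most three orders. A label takes $O(\log\log n)$ bits.
An amount, reduced modulo 1 and written as a fraction, takes $O(\log(qQ))=O(\log q\cdot\log\log n)$ bits.
\end{proof}

\section{The matching lower bound}\label{s:lower}

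\begin{theorem}\label{thm:lower}
Every scheme for divisibility by $q$ with private identifiers of range $2n$ has size
$b(n)\ge\log\log n-O(1)$, where the constant depends only on~$q$.
\end{theorem}

The proof uses the following graph $G(m,t,n)$. It has $m$ vertices $u_1,\dots,u_m$ called
\emph{points}. An \emph{interval} is a set $(i,j]=\{i+1,\dots,j\}$ with $0\le i<j\le m$.
The number of intervals is
$$
p=\binom{m+1}2\le m^2.
$$
For each interval $I$ there are $t$ \emph{interval vertices}, called the \emph{copies} of $I$,
each with the neighborhood $\{u_x:x\in I\}$. Finally, a pendant path, the \emph{tail}, is attached
to $u_1$ so that there are $n$ vertices in total. We assume that $n>m+pt$.
The graph is bipartite, and it is connected because a copy of $(0,m]$ is adjacent to all points.

We identify the interval $(i,j]$ with the edge $\{i,j\}$ of the complete graph on $\{0,\dots,m\}$.
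A step along this edge is an \emph{ascent} if it goes from $i$ to $j$, and a \emph{descent} otherwise.

\begin{lemma}\label{lem:cycle}
If $m=q^k$ and the intervals are colored with $k$ colors, then there is a monochromatic
cycle in which the numbers of ascents and descents are not congruent modulo~$q$.
\end{lemma}

\begin{proof}
Suppose not. For each color $c$, take a spanning forest of the graph formed by this color.
Define $h_c:\{0,\dots,m\}\to\Z_q$ so that $h_c(j)-h_c(i)=1$ for all forest edges with $i<j$.
Any other edge of color $c$ closes a cycle with the forest, so by our assumption it satisfies
the same equation. Therefore any two elements of $\{0,\dots,m\}$ are distinguished by some $h_c$.
This gives $m+1\le q^k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $n$ be divisible by $q$, and suppose that a set $C$ of $k$ certificates suffices for all
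$n$-vertex instances. We show that
\begin{equation}\label{eq:k}
n<2q^{5k}.
\end{equation}
The theorem follows, because we can take $k<2^{b(n)+1}$.

Assume that \eqref{eq:k} is false. Let $m=q^k$ and $t=m^2$. Then $k\le m/2$ and $n\ge2m^5>m+pt$.
Consider $G=G(m,t,n)$. Give the points and the tail fixed identifiers not exceeding $n$.
The interval vertices will get identifiers from the pool $Z=\{n+1,\dots,2n\}$.

For $\pi\in C^m$, an interval $I$, and $c\in C$, let $A(\pi,I,c)$ be the set of all $z\in Z$ such
that a vertex with identifier $z$ and certificate $c$ accepts when the certificates of its
neighbors are $\pi_x$, $x\in I$. Call this set \emph{small} if it has fewer than $(t+1)p$ elements.
Let $B(\pi,I)$ be the union of those sets $A(\pi,I,c)$, $c\in C$, that are small. Then
$$
|B(\pi,I)|\le k(t+1)p\le m^5\le|Z|/2.
$$
Give the interval vertices distinct random identifiers from $Z$. The probability that, for some
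$\pi$ and $I$, all copies of $I$ get identifiers in $B(\pi,I)$ is at most
$$
k^m\,p\,2^{-t}\le(m/2)^m\,m^2\,2^{-m^2}\le2^{(m-2)m}\,2^{2m-2}\,2^{-m^2}<1.
$$
Fix identifiers for which this does not happen, and take an accepted certification with values in $C$.
Let $\pi$ be its restriction to the points. For each $I$ choose a copy $a_I$ whose identifier is not in
$B(\pi,I)$, and let $c(I)$ be its certificate. Since $a_I$ accepts, the set $A(\pi,I,c(I))$ is not small.

Apply Lemma~\ref{lem:cycle} to the coloring $I\mapsto c(I)$, and let $c$ be the color of the
resulting cycle. Traverse the cycle in the direction with more ascents than descents, and modify $G$ as follows.
\begin{itemize}
\item For each descent $I$, delete the vertex $a_I$.
\item For each ascent $I$, add a new copy of $I$ with the certificate $c$ and with a previously unused
identifier from $A(\pi,I,c)$.
\end{itemize}
Such identifiers exist: this set has at least $(t+1)p$ elements, $G$ uses $tp$ identifiers from $Z$,
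and we add at most $p$ vertices. The new graph $G'$ is connected because $t\ge2$. Its order $n'$ is not
divisible by $q$, and its identifiers are admissible because $n'>n$.

For each $x$, the cycle passes from $\{0,\dots,x-1\}$ to $\{x,\dots,m\}$ as often as it passes back.
In other words, $x$ belongs to equally many ascents and descents. So the point $u_x$ loses
and gains the same number of neighbors, all with the certificate $c$, and its view does not change.
The views of the other old vertices do not change either, and the new vertices accept by the
definition of $A(\pi,I,c)$. Thus $G'$ has an accepted certification, a contradiction.
\end{proof}

An anonymous scheme is also a scheme with identifiers of any range, so Theorems \ref{thm:upper}
and \ref{thm:lower} give our main result.

\begin{corollary}
For each fixed $q\ge2$, the optimal size of a scheme of radius 1 for divisibility by $q$ is
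$\Theta(\log\log n)$. This holds in anonymous networks, and also with private identifiers of any range $R(n)\ge2n$.
\end{corollary}

\begin{remark}
In a proof labeling scheme, a vertex may receive the certificates of its neighbors as a list ordered by its own
port numbers. Theorem~\ref{thm:lower} covers this case too. Given such a scheme, let a new verifier
accept a multiset whenever the old one accepts some ordering of it. Yes-instances remain accepted.
If the new verifier accepted a no-instance, we could choose the port numbers at each vertex so that the
old one accepted it as well.
\end{remark}

\section{Visible identifiers}\label{s:ids}

When the identifiers of neighbors are visible, a point notices any replacement of an interval vertex.
We therefore glue two accepted graphs at a vertex, as in \cite{BFVZ}. The new difficulty is that
the two graphs must have no other identifier in common, while the view of the glued vertex, with all its
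identifiers, must be known to be accepted.

\begin{theorem}\label{thm:ids}
Consider a scheme for divisibility by $q$ with visible identifiers of range $R$, and let
$M=\min\{n,\log\lfloor R(n)/n\rfloor\}$. If $M$ is larger than an absolute constant, then
$$
b(n)\ge\log\log M-\log\log\log M-O(1).
$$
\end{theorem}

\begin{proof}
Let $n$ be divisible by $q$, and suppose that a set $C$ of $k$ certificates suffices for all $n$-vertex
instances. Put $m=3\cdot k!$. By the classical Ramsey bound \cite{GG}, every $k$-coloring of the edges of the
complete graph on $m+1$ vertices has a monochromatic triangle. We show that $M<2m^6$.
This gives $k=\Omega(\log M/\log\log M)$, and hence the theorem.

Assume that $M\ge2m^6$. Let $t=m^4$ and $G=G(m,t,n)$. A \emph{unit} of $G$ is a point, an interval
vertex, or the entire tail. The number of units is $h=m+pt+1\le2m^6\le n$. Choose $L=\lfloor R(n)/n\rfloor$
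disjoint \emph{blocks} of $n$ consecutive identifiers. Since $m\ge3$ and $k\le m/3$,
\begin{equation}\label{eq:L}
L\ge2^{2m^6}\ge m^{m+22}\ge3h^3k^{m+1}.
\end{equation}
A \emph{placement} assigns distinct blocks to the units. Each point and each interval vertex takes the first
identifier of its block, and the tail takes an initial segment of its block, in order.
For every placement, fix one accepted certification with values in~$C$.

By a \emph{star} we mean a conceivable view of an interval vertex. It has a center and at most $m$ neighbors,
each with a certificate from $C$ and with the first identifier of its own block.
A star is \emph{flexible} if, for every set $Y$ of at most $h$ blocks not used by the star,
it is the view of an interval vertex in some placement that uses no block of $Y$.
Taking $Y=\emptyset$, we see that flexible stars are accepted. For each star $\alpha$ that is not flexible,
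fix a set $Y_\alpha$ witnessing this.

Take a uniformly random placement. We consider two bad events.

\smallskip

\emph{First event: the view of some interval vertex is not flexible.}
Fix an interval vertex $a$, and condition on the blocks of $a$ and its neighbors. At most $k^{m+1}$
stars are now possible at $a$. Let $Y$ be the union of the sets $Y_\alpha$ over those of them that are not
flexible, so $|Y|\le hk^{m+1}$. If the actual view of $a$ is not flexible, then one of the remaining
units has its block in $Y$. This has probability at most $h|Y|/(L-h)$. Summing over $a$ and using
\eqref{eq:L}, we bound the probability of the first event by $h^3k^{m+1}/(L-h)\le1/2$.

\smallskip

To define the second event, condition on the blocks of the points, and call the other $L-m$ blocks \emph{free}.
For $\pi\in C^m$ and an interval $I$, let $F(\pi,I)$ be the set of those free blocks $z$ for which there is a flexible
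star with its center in $z$ whose neighbors are the points $u_x$, $x\in I$, with the certificates $\pi_x$.
Call $(\pi,I)$ \emph{deficient} if $F(\pi,I)$ misses at least a $1/p$ fraction of the free blocks.

\smallskip

\emph{Second event: for some deficient $(\pi,I)$, all copies of $I$ have their blocks in $F(\pi,I)$.}
Its probability is at most
$$
k^m\,p\,(1-1/p)^t\le e^{m^2/3}\,m^2\,e^{-m^2}<1/2.
$$

Fix a placement for which neither event occurs, and let $\pi$ list the certificates of its points.
As the first event does not occur, all copies of each $I$ have their blocks in $F(\pi,I)$. As the second does not occur,
no pair $(\pi,I)$ with this $\pi$ is deficient. There are $p$ intervals, so some block $z$ belongs to all the sets $F(\pi,I)$.
For each $I$, choose a flexible star $\alpha_I$ witnessing $z\in F(\pi,I)$, and color $I$ by the certificate
of its center. There are $i<j<l$ such that the intervals
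$$
I_1=(i,j],\qquad I_2=(j,l],\qquad I_3=(i,l]
$$
have the same color.

Since $\alpha_{I_1}$ is flexible, it occurs in a certified copy $G_1$ of $G$ that uses none of the blocks of the
neighbors in $\alpha_{I_2}$. Thus $z$ is the only block used both by $G_1$ and by $\alpha_{I_2}$.
Since $\alpha_{I_2}$ is flexible, it occurs in a certified copy $G_2$ of $G$ that shares only the block $z$ with $G_1$.
The centers of the two stars have the same identifier and the same certificate, and all other
identifiers in $G_1$ and $G_2$ are distinct. Identify these two centers.

The resulting graph is connected, has $2n-1$ vertices, and has admissible identifiers.
The view of the glued vertex is $\alpha_{I_3}$, which is accepted. All other views are unchanged.
This is a contradiction, because $q$ does not divide $2n-1$.
\end{proof}

\begin{corollary}\label{cor:ids}
Consider schemes of radius 1 for divisibility by a fixed $q\ge2$ with visible identifiers of range $R$.
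\begin{enumerate}
\item[\bf 1.] If $R(n)/n\to\infty$, there is no scheme of constant size.
\item[\bf 2.] If $R(n)\ge n^{1+\varepsilon}$ for a constant $\varepsilon>0$, the size is $\Omega(\log\log\log n)$.
\item[\bf 3.] If $R(n)\ge2^{n^\varepsilon}$ for a constant $\varepsilon>0$, the optimal size is $\Theta(\log\log n)$.
\end{enumerate}
\end{corollary}

\begin{remark}
All graphs in the proofs of Theorems \ref{thm:lower} and \ref{thm:ids} are bipartite. Hence both
bounds remain true if a vertex can also see the edges between its neighbors.
\end{remark}

\section{Constant size at a larger radius}\label{s:radius}

The \emph{anonymous view of radius $r$} of a vertex $v$ is the graph formed by the vertices at distance
at most $r$ from $v$, with their certificates, and by the edges having an end at distance less than $r$ from $v$.
It is rooted at $v$ and considered up to isomorphism. For $r=1$ this agrees with our earlier definition.

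\begin{theorem}\label{thm:radius}
There is an anonymous scheme of radius 26 for divisibility by $q$ whose size is $O(\log q)$.
\end{theorem}

The rest of this section proves the theorem. We divide the graph into clusters of radius at most~2
and count along a tree of clusters. Each cluster gets a locally unique name, which is written in unary on the
neighbors of its center.

\subsection{The verifier}

A certificate declares its vertex to be a \emph{center}, an \emph{inner} vertex, or an \emph{outer} vertex.
An inner vertex also carries 20 bits. A center carries a \emph{layer} in $\Z_3$, a bit saying whether it is
\emph{marked}, and a \emph{counter} in $\Z_q$. A certification is decoded by the following rules.

\smallskip

\emph{Keys.}
The \emph{weight} of a center is the number $d$ of its inner neighbors. Its \emph{key} is the vector
$(d,a_1,\dots,a_{20})$, where $a_i$ is the number of its inner neighbors whose $i$-th bit is~1.
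Keys are compared lexicographically.

\smallskip

\emph{Clusters.}
A center is its own \emph{owner}. The owner of an inner vertex is the unique center adjacent to it.
The owner of an outer vertex is the unique center with the largest key among the owners of its inner neighbors.
The vertices with a given owner form a \emph{cluster}, which inherits the weight, the key, the layer, the mark, and the
counter of its center. Two clusters are adjacent if an edge joins them. A \emph{parent} of a cluster $X$ is an
adjacent cluster whose layer is one less than that of $X$ in $\Z_3$. We call $X$ \emph{dominant} if it has a parent and all its
parents have smaller weight than~$X$.

\smallskip

\emph{Pointers.}
Each cluster $X$ that has a parent points to a cluster $f(X)$.
\begin{enumerate}
\item If $X$ is not dominant, $f(X)$ is its unique parent with the largest key.
\item If $X$ is dominant, consider all dominant clusters that share a parent with $X$, including $X$ itself.
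Let $X^*$ be the unique one with the largest key. If $X^*\ne X$, then $f(X)=X^*$. If $X^*=X$, then $f(X)$ is the
unique marked parent of~$X$.
\end{enumerate}

Every vertex computes its owner. The center of a cluster $X$ also computes $f(X)$, if $X$ has a parent, and checks that the counters $y$ satisfy
\begin{equation}\label{eq:count}
y(X)\equiv|X|+\sum_{X':\,f(X')=X}y(X')\pmod q.
\end{equation}
If $X$ has no parent, its center checks in addition that $y(X)=0$. A vertex rejects if one of these checks fails, if it sees a
malformed certificate, or if an object described above as unique is missing or not unique in the course of its computation.

Radius 26 is enough for this. The owner of a vertex and the key of this owner are determined by the view of radius~3. The vertices
of a cluster are within distance 2 of its center. So the view of radius 6 from the center determines the cluster, all adjacent
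clusters' centers and keys, and whether the cluster is dominant. The centers of adjacent clusters are at distance at most~5.
Hence all candidates for $X^*$ and $f(X)$ have their centers within distance 10 of the center of $X$, and $f(X)$ is determined by
the view of radius 16. To check \eqref{eq:count}, a center computes the pointers of all centers within distance~10.

Suppose that all vertices accept. Then the clusters partition the vertex set. Sum \eqref{eq:count} over all clusters.
The counters of the clusters having a parent cancel, and the remaining counters are zero. Thus $q$ divides~$n$.

\subsection{The certificates}

Let $G$ have $n$ vertices, where $q$ divides $n$. Initially all vertices are unassigned. Repeat the following step as long
as possible. Choose an unassigned vertex with the largest number $d$ of unassigned neighbors, and make it a center.
Make these $d$ neighbors inner. Then make all remaining unassigned neighbors of these inner vertices outer.
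We call $d$ the \emph{value} of the step.

The values do not increase from step to step. If $U_d$ is the set of vertices assigned in steps of value at most $d$,
then the induced subgraph $G[U_d]$ has maximum degree at most~$d$.

An inner vertex $w$ is adjacent only to the center chosen in its own step. Indeed, an earlier center adjacent to $w$ would
have caused $w$ to be assigned earlier, and no neighbor of $w$ remains unassigned after the step of $w$.
In particular, the weight of each center equals the value of its step.

A ball of radius 20 in $G[U_d]$ has at most $(d+1)^{20}$ vertices. So we can greedily give the centers of weight $d$ names
from $\{0,\dots,d\}^{20}$ in such a way that any two of them at distance at most 20 in $G[U_d]$ have different names.
Every center has its $d$ inner neighbors to itself, and we set their bits so that $(a_1,\dots,a_{20})$ is its name.

\begin{lemma}\label{lem:keys}\mbox{}
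\begin{enumerate}
\item[\bf 1.] Every vertex has a well-defined owner, and every cluster of weight $d$ is contained in~$U_d$.
\item[\bf 2.] Two distinct clusters of weight $d$ have different keys if they are connected by a walk of at most four
steps through adjacent clusters of weight at most~$d$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1.}
Only outer vertices need attention. Let $v$ become outer in a step of value $d$. It has an inner neighbor from this
step and none from an earlier step. So the largest weight among the owners of its inner neighbors is $d$. Any two such owners of
weight $d$ are at distance at most 4 in $G[U_d]$, and hence have different keys. Thus $v\in U_d$ has a well-defined
owner, and its weight is~$d$.

{\bf 2.}
Every vertex is joined to its owner by a path of length at most 2 inside its cluster. By Part~1, the two centers are at
distance at most $4\cdot5=20$ in $G[U_d]$.
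\end{proof}

Choose a root cluster, and define the \emph{depth} of a cluster to be its distance from the root in the graph of adjacent clusters.
Let the layer be the depth modulo~3. Then the parents of a cluster are the adjacent clusters of smaller depth,
and only the root has no parent.

The two maxima in the definition of $f$ are unique. Suppose first that $X$ has a parent and is not dominant. The largest weight $d$ of its
parents is at least the weight of $X$. Two parents of weight $d$ are connected through $X$, so their keys differ by
Lemma~\ref{lem:keys}.2. Suppose now that $X$ is dominant. The largest weight $d$ of a candidate for $X^*$ is again at least the
weight of $X$. Two candidates $X'$ and $X''$ of weight $d$ are connected by a walk $X',P',X,P'',X''$, where $P'$ and $P''$ are
parents of $X$ and hence have weight less than $d$. Again their keys differ.

Call a dominant cluster $X$ a \emph{leader} if $X^*=X$. Two distinct leaders cannot share a parent, since each would then have a larger
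key than the other. Mark one parent of every leader, and no other clusters. Then every leader has exactly one marked parent,
and $f$ is well-defined.

Passing from $X$ to $f(X)$ either decreases the depth, or preserves the depth and increases the key. Therefore the pointers
form a tree directed towards the root. Let $y(X)$ be the total number of vertices, modulo $q$, in the clusters of the subtree of $X$.
Then \eqref{eq:count} holds, and the counter of the root is $n\bmod q=0$. All vertices accept, and
Theorem~\ref{thm:radius} is proved.

\section{Comments and questions}\label{s:open}

\que
For radius 1 and visible identifiers from a polynomial range, say $R(n)=n^2$, we have not determined the optimal size.
Corollary~\ref{cor:ids} and Theorem~\ref{thm:upper} place it between $\Omega(\log\log\log n)$ and $O(\log\log n)$.
The loss comes from \eqref{eq:L}, which requires that the certificates around an interval vertex be too few to spell out an
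identifier. Which bound is the right one?

\que
We have not optimized the radius in Theorem~\ref{thm:radius}. The least radius at which anonymous networks can verify parity
with certificates of constant size lies between 2 and 26. Is it equal to~2?

\que
By \eqref{eq:k}, an anonymous scheme of radius 1 needs $\Omega(\log n)$ different certificates, while our scheme uses
$(\log n)^{O(1)}$ of them. Are $O(\log n)$ enough? Equivalently, is the optimal size $\log\log n+O(1)$?

\end{document}
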